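\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Alp}{\mathcal{A}}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\DelCech}{\mathrm{Del}\check{\mathrm{C}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Nrv}{Nrv}

\title{Collapsing chromatic alpha complexes by convex duality}
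\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Refining the colouring of a point cloud enlarges its chromatic alpha complex without changing the homotopy type.
We prove that the larger complex always collapses simplicially onto the smaller one, which answers a question of Natarajan, Chaplin, Brown and Jimenez.
The same theorem contains their collapses among the \v{C}ech, chromatic Delaunay--\v{C}ech and chromatic alpha complexes.
It needs no general position assumption, it respects the colours of simplices, and it holds for weighted points, for Bregman divergences and in hyperbolic space.
We deduce it from a collapsing theorem for three nested convex sets.
We also show that shrinking the members of a finite family of closed convex sets, keeping them closed and convex and preserving their union, always collapses the nerve.
\end{abstract}

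{\small\noindent\textit{2020 Mathematics Subject Classification.} 55N31, 57Q10, 52A35.\\
\textit{Keywords and phrases:} chromatic alpha complex, simplicial collapse, discrete Morse theory, nerve, convex duality.}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Motivation}

The union of the balls of radius $r$ about a finite set $X\subset\RR^d$ has two standard combinatorial models.
The \v{C}ech complex $\Cech_r(X)$ is compatible with passing to subsets of $X$, but it is large.
The alpha complex $\Alp_r(X)$ is small, but it lacks this compatibility.
When the points carry a colouring $\mu$, such as the cell types in a tissue sample, the \emph{chromatic alpha complex} $\Alp_r(X,\mu)$ of Cultrera di Montesano, Draganov, Edelsbrunner and Saghafian~\cite{CDES} lies between the two, and is compatible with passing to unions of colour classes.
Natarajan, Chaplin, Brown and Jimenez~\cite{NCBJ} introduced a variant with simpler filtration values, the \emph{chromatic Delaunay--\v{C}ech complex} $\DelCech_r(X,\mu)=\Cech_r(X)\cap\Alp_\infty(X,\mu)$.

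Write $\nu\preceq\mu$ if every colour class of $\nu$ lies in a colour class of $\mu$.
There are then inclusions
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\Alp_r(X,\nu)\arrow[r,hook] & \DelCech_r(X,\nu)\arrow[r,hook] & \Cech_r(X)\\
\Alp_r(X,\mu)\arrow[r,hook]\arrow[u,hook] & \DelCech_r(X,\mu)\arrow[r,hook]\arrow[u,hook] & \Cech_r(X).\arrow[u,equal]
\end{tikzcd}
\end{equation}
Theorems A and B of~\cite{NCBJ} state that, for unweighted points in general position, the middle column and the rows are simplicial collapses.
This leaves two gaps.

The first is the left column.
Whether $\Alp_r(X,\nu)\searrow\Alp_r(X,\mu)$ is posed as an open question in~\cite[Section 7]{NCBJ}, and the case of monochromatic $\mu$ was asked earlier in~\cite[Section 6]{CDES}.
The gradients of~\cite{NCBJ} serve all radii at once, and a four-point example in Section 5.1 of that paper shows that no such gradient can exist for the left column in general.

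The second is general position.
In the plane, the hypothesis of~\cite{NCBJ} forbids two pairs of points from spanning parallel lines, so it routinely fails for data with pixel coordinates.
The method depends on some hypothesis of this kind, since it requires the radius functions to be generalized discrete Morse functions.
For the corners of a square they are not: both diagonals have the same radius as the full simplex, and an interval containing both diagonals would contain the vertices too.

\subsection{Contributions}

Our main result closes both gaps.

\begin{maintheorem}\label{thm:A}
Let $X\subset\RR^d$ be any finite set of possibly weighted points, and let $\nu\preceq\mu$ be colourings of $X$.
For all $0\le r\le s\le t\le\infty$ there is a simplicial collapse
\[
\Cech_r(X)\cap\Alp_t(X,\nu)\ \searrow\ \Cech_r(X)\cap\Alp_s(X,\mu).
\]
For fixed $s$ and $t$, one generalized gradient induces these collapses for all $r\le s$, and the set of colours $\mu(\sigma)$ is constant on each of its intervals.
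\end{maintheorem}

The choice $r=s=t$ gives the left column of~\eqref{eq:diagram}.
The choice $s=t=\infty$ gives the middle column, and also $\Cech_r(X)\searrow\DelCech_r(X,\mu)$ if $\nu$ is injective.
The choice $\nu=\mu$, $s=r$, $t=\infty$ gives $\DelCech_r(X,\mu)\searrow\Alp_r(X,\mu)$.

\begin{maincorollary}\label{cor:B}
For every finite set of possibly weighted points and every $r\geq 0$, each inclusion in~\eqref{eq:diagram} is a simplicial collapse.
In particular,
\[
\Alp_r(X,\nu)\searrow\Alp_r(X,\mu)\searrow\Alp_r(X).
\]
\end{maincorollary}

To our knowledge, the removal of general position is new even for a single colour.
Theorem~\ref{thm:general} extends Theorem~\ref{thm:A} to other geometries and to relaxed or hierarchical colourings.

The proof uses neither spheres nor triangulations.
To a finite set $V$ and a subset $P\subset\RR^V$ we attach two complexes,
\begin{align*}
\N(P)&=\{\sigma\subset V\mid \text{some $p\in P$ has $p_v\le0$ for all $v\in\sigma$}\},\\
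\K(P)&=\{\sigma\subset V\mid \text{some $p\in P\cap\RR^V_{\ge0}$ has $p_v=0$ for all $v\in\sigma$}\}.
\end{align*}
In Section~\ref{sec:model} we write $\Cech_r(X)$ and $\Alp_r(X,\mu)$ as $\N(P)$ and $\K(P)$ for one convex set $P\subset\RR^X$.
Increasing the radius and refining the colouring then have the same effect: both enlarge $P$.
The collapse in Theorem~\ref{thm:A} becomes an instance of the following statement.

\begin{maintheorem}\label{thm:C}
Let $R\subset P\subset Q$ be convex subsets of $\RR^V$ such that $P$ meets $\RR^V_{\ge0}$.
Then $\N(R)\cap\K(Q)\searrow\N(R)\cap\K(P)$.
\end{maintheorem}

The gradient behind Theorem~\ref{thm:C} is built in Section~\ref{sec:gradient}.
For a simplex that has to be removed, we select a point $p$ proving that it belongs to $\N(R)$, and a linear functional $\lambda$ proving that it does not belong to $\K(P)$.
The inequality $\langle\lambda,p\rangle>0$ forces $p$ and $\lambda$ to be negative at a common vertex.
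Adding or deleting that vertex changes neither selection, and this pairs off the simplices.

For the collapse in the left column of~\eqref{eq:diagram} we give a second proof, which applies to arbitrary closed convex covers.

\begin{maintheorem}\label{thm:D}
Let $(A_v)_{v\in V}$ and $(B_v)_{v\in V}$ be finite families of closed convex subsets of $\RR^d$, with $A_v\subset B_v$ for all $v$ and $\bigcup_vA_v=\bigcup_vB_v$.
Then $\Nrv(B_v)_{v\in V}\searrow\Nrv(A_v)_{v\in V}$.
\end{maintheorem}

The three theorems are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:practice} draws two consequences for computation.
The homotopy equivalences known for the $k$-chromatic subfiltrations are in fact collapses, and ties in degenerate data can be broken without changing the persistent homology of the chromatic Delaunay--\v{C}ech filtration.

\subsection{Related Work}

Bauer and Edelsbrunner~\cite{BE} proved $\Cech_r(X)\searrow\DelCech_r(X)\searrow\Alp_r(X)$ for uncoloured, possibly weighted points in general position, together with a version for selective Delaunay complexes and a further collapse to the Wrap complex.
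Their paper and~\cite{NCBJ} are the closest to ours.
We borrow from them the change of variables that makes the constraints on a sphere, or on a stack of concentric spheres, affine.
Our common negative coordinate is modelled on their pairing lemmas, which find a vertex lying inside one sphere and having a negative Karush--Kuhn--Tucker multiplier for another.
They obtain unique multipliers from general position, whereas we select a separating functional by a second optimization.

Related collapses for Delaunay bifiltrations are due to Alonso, Kerber, Lam and Lesnick~\cite{AKLL}.
Edelsbrunner and Wagner~\cite{EW} showed that Bregman radius functions are generalized Morse functions in general position.
Weighted chromatic complexes are suggested in~\cite[Section 6]{CDES}.
Carlsson and Carlsson~\cite{CC} use dual programs to decide membership in the alpha complex.

Ordering the simplices of a nerve by an extremal point of the corresponding intersection goes back to Wegner~\cite{Weg}, and Attali and Lieutier~\cite{AL} use the point nearest to a target set.
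Lemma~\ref{lem:witness} is a form of this known argument.
Chen, Frick and Shiu~\cite{CFS} used Wegner's method to show that open convex sets with convex union have a collapsible nerve.
Jeffs and Novik~\cite{JN} proved that such a nerve collapses onto the nerve of the restriction to any convex set, and that its Alexander dual is collapsible.
The last result corresponds to the case of Theorem~\ref{thm:D} in which every $B_v$ is the whole union; in Theorem~\ref{thm:D} the union need not be convex.
We use two reductions that also appear in~\cite{JN}: replacing a convex set by a polytope, and thickening compact sets slightly.
Finally, Barmak's nerve theorem~\cite{Bar} yields simple homotopy equivalences, which may involve expansions as well as collapses.

\section{Preliminaries}\label{sec:prelim}

This section fixes conventions, defines the complexes in the generality in which we treat them, and records two lemmas from discrete Morse theory.

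\subsection{Notation}

Throughout, $V$ and $X$ are finite non-empty sets, $\subset$ allows equality, and $\sd$ denotes symmetric difference.
A \emph{complex} on $V$ is a family of subsets of $V$ that is closed under taking subsets; we count the empty set as a simplex.
An \emph{elementary collapse} deletes a non-empty simplex that is contained in exactly one other simplex, together with that other simplex.
We write $M\searrow L$ if a possibly empty sequence of elementary collapses turns $M$ into $L$.
The \emph{nerve} $\Nrv(A_v)_{v\in V}$ consists of $\emptyset$ and all non-empty $\sigma\subset V$ with $\bigcap_{v\in\sigma}A_v\ne\emptyset$.

The indicator vector of $U\subset V$ is $\one_U\in\RR^V$.
The empty set counts as a convex set and as a polytope.
Tuples are compared lexicographically.

\subsection{\v{C}ech and Chromatic Alpha Filtrations}

Let $X\subset\RR^d$ have weights $w_x\in\RR$; the unweighted case is $w=0$.
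A \emph{colouring} is a surjection $\mu$ from $X$ to a set of colours.
For $r\in[0,\infty]$ put
\begin{align*}
D_r(x)&=\{z\in\RR^d\mid \|z-x\|^2-w_x\le r^2\},\\
\dom(x,\mu)&=\{z\in\RR^d\mid \|z-x\|^2-w_x\le\|z-y\|^2-w_y\text{ whenever }\mu(y)=\mu(x)\}.
\end{align*}
Then $\Cech_r(X)=\Nrv(D_r(x))_{x\in X}$ and $\Alp_r(X,\mu)=\Nrv(D_r(x)\cap\dom(x,\mu))_{x\in X}$.
For $w=0$ these are the definitions used in~\cite{NCBJ}, and they make sense without general position.
A constant colouring gives the alpha complex $\Alp_r(X)$, and an injective colouring gives $\Cech_r(X)$.

\subsection{Ball Systems and Tolerances}

We now isolate the properties of balls and colourings that the proof needs.
A \emph{ball system} on a finite set $X$ consists of a non-empty convex set $\Omega\subset\RR^d$, an affine function $\ell_x$ on $\RR^d$ for each $x\in X$, and concave functions $h_r:\Omega\to\RR$ for $0\le r<\infty$, with $h_r\le h_s$ whenever $r\le s$.
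We set $h_\infty=+\infty$ and
\[
D_r(x)=\{z\in\Omega\mid\ell_x(z)\le h_r(z)\},\qquad \Cech_r(X)=\Nrv(D_r(x))_{x\in X}.
\]

\begin{example}\label{ex:balls}
In each of the following systems, $D_r(x)$ is the usual ball, and $\ell_x(z)\le\ell_y(z)$ says that $z$ is at least as close to $x$ as to $y$.
\begin{enumerate}
\item \emph{Weighted points.} Take $\Omega=\RR^d$, $\ell_x(z)=\|x\|^2-2\langle x,z\rangle-w_x$ and $h_r(z)=r^2-\|z\|^2$.
\item \emph{Bregman divergences.} For a differentiable convex function $F$ on an open convex set $\Omega\supset X$, take $\ell_x(z)=-F(x)-\langle\nabla F(x),z-x\rangle$ and $h_r=r-F$. The divergence from $z$ to $x$ is $F(z)+\ell_x(z)$.
\item \emph{Hyperbolic space.} In the Klein model $\Omega$ is the open unit ball. Take $\ell_x(z)=(1-\langle x,z\rangle)/\sqrt{1-\|x\|^2}$ and $h_r(z)=\cosh(r)\sqrt{1-\|z\|^2}$. The hyperbolic cosine of the distance from $z$ to $x$ is $\ell_x(z)/\sqrt{1-\|z\|^2}$.
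\end{enumerate}
\end{example}

A \emph{tolerance} is a function $c:X\times X\to[0,\infty]$, not necessarily symmetric, with $c(x,x)=0$ and $c(x,y')\le c(x,y)+c(y,y')$ for all $x,y,y'$.
Define
\begin{align*}
\dom(x,c)&=\{z\in\Omega\mid\ell_x(z)\le\ell_y(z)+c(x,y)\text{ for all }y\in X\},\\
\Alp_r(X,c)&=\Nrv(D_r(x)\cap\dom(x,c))_{x\in X}.
\end{align*}

\begin{example}\label{ex:tolerances}
A reflexive and transitive relation on $X$ gives a tolerance, equal to $0$ on related pairs $(x,y)$ and to $\infty$ on all other pairs.
\begin{enumerate}
\item The relation $\mu(x)=\mu(y)$ gives a tolerance $c_\mu$ with $\Alp_r(X,c_\mu)=\Alp_r(X,\mu)$. We have $\nu\preceq\mu$ exactly when $c_\mu\le c_\nu$ pointwise.
\item For $E\subset X$, the relation ``$y=x$, or $y\in E$ and $\mu(y)=\mu(x)$'' gives a tolerance $c_{\mu,E}$. For constant $\mu$ it yields the selective Delaunay complex of~\cite{BE}.
\item For $\gamma:X\to\RR$, the relation $\gamma(y)\le\gamma(x)$ describes hierarchically nested labels.
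\end{enumerate}
Finite non-zero values are also allowed. For instance, if $c=\varepsilon>0$ off the diagonal, then the sets $\dom(x,c)$ are overlapping enlargements of the Voronoi domains.
\end{example}

\subsection{Generalized Discrete Morse Theory}

We use the version of Forman's theory~\cite{For} in which intervals replace pairs~\cite{Fre,BE}.
For $\alpha\subset\beta\subset V$, the \emph{interval} $[\alpha,\beta]$ is $\{\sigma\mid\alpha\subset\sigma\subset\beta\}$.
A \emph{generalized gradient} on a family $\mathcal F\subset2^V$ is a partition of $\mathcal F$ into intervals for which there is a function $g$ from $\mathcal F$ to a totally ordered set with the following property.
If $\tau\subset\sigma$ lie in $\mathcal F$, then $g(\tau)\le g(\sigma)$, with equality exactly when $\tau$ and $\sigma$ lie in the same interval.
A simplex is \emph{critical} if its interval is a singleton.

The next lemma is essentially~\cite[Theorem 2.2]{BE}.
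We include the proof because our $\mathcal F$ need not be a complex.

\begin{lemma}[Collapsing Lemma]\label{lem:collapse}
Let $L\subset M$ be complexes with $\emptyset\in L$.
If $M\setminus L$ is a union of non-singleton intervals of a generalized gradient, then $M\searrow L$.
\end{lemma}
\begin{proof}
Among the intervals in $M\setminus L$ choose one, $[\alpha,\beta]$, on which $g$ is largest.
A simplex of $M$ containing $\alpha$ is not in $L$, so by maximality it lies in $[\alpha,\beta]$.
Also $\alpha\neq\emptyset$.
Fix $v\in\beta\setminus\alpha$, and delete the pairs $\{\eta,\eta\cup\{v\}\}$ for $\eta\in[\alpha,\beta\setminus\{v\}]$ in order of decreasing size.
Each deletion is an elementary collapse, so $M\searrow M\setminus[\alpha,\beta]$.
Now use induction on the number of intervals.
\end{proof}

In this situation we say that the gradient \emph{induces} the collapse.
All our gradients come from the following criterion.

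\begin{lemma}[Toggling Lemma]\label{lem:toggle}
Let $\mathcal F\subset2^V$, let $T:\mathcal F\to2^V$, and let $f$ map $\mathcal F$ to a totally ordered set. Assume:
\begin{enumerate}
\item[\textup{(T1)}] If $\sigma\in\mathcal F$ and $\tau\sd\sigma\subset T(\sigma)$, then $\tau\in\mathcal F$, $T(\tau)=T(\sigma)$ and $f(\tau)=f(\sigma)$.
\item[\textup{(T2)}] If $\tau\subset\sigma$ lie in $\mathcal F$, then $f(\tau)\le f(\sigma)$, and equality implies $T(\tau)=T(\sigma)$.
\end{enumerate}
Then the intervals $I_\sigma=[\sigma\setminus T(\sigma),\sigma\cup T(\sigma)]$ form a generalized gradient on $\mathcal F$, and $\sigma$ is critical exactly when $T(\sigma)=\emptyset$.
\end{lemma}
\begin{proof}
The interval $I_\sigma$ consists of the $\tau$ with $\tau\sd\sigma\subset T(\sigma)$.
By (T1) each such $\tau$ lies in $\mathcal F$ and has $I_\tau=I_\sigma$, so the intervals partition $\mathcal F$.
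The function $g(\sigma)=(f(\sigma),|\sigma\setminus T(\sigma)|)$ is constant on each of them.
Let $\tau\subset\sigma$ lie in different intervals.
If $f(\tau)<f(\sigma)$ then $g(\tau)<g(\sigma)$.
Otherwise (T2) gives $f(\tau)=f(\sigma)$ and $T(\tau)=T(\sigma)$.
Then $\tau\setminus T(\tau)\subset\sigma\setminus T(\sigma)$, and the inclusion is proper because the intervals differ.
Again $g(\tau)<g(\sigma)$.
\end{proof}

\section{A Generalized Gradient for a Chain of Convex Sets}\label{sec:gradient}

Recall the complexes $\K(P)\subset\N(P)$ from the introduction, and note that both grow with $P$.
Call $U\subset V$ a \emph{recession set} of $P\subset\RR^V$ if $P+a\one_U\subset P$ for all $a\ge0$.
In the application these sets will be colour classes.
The aim of this section is the following theorem.

\begin{theorem}\label{thm:chain}
Let $\mathcal P$ be a family of convex subsets of $\RR^V$ that is totally ordered by inclusion.
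There is a generalized gradient on $2^V$ with the following properties.
\begin{enumerate}
\item For every $P\in\mathcal P$, both $\N(P)$ and $\K(P)$ are unions of intervals.
\item For every $P\in\mathcal P$, no simplex of $\N(P)\setminus\K(P)$ is critical.
\item If $U$ is a recession set of every $P\in\mathcal P$, then in each interval either all simplices meet $U$ or none do.
\end{enumerate}
\end{theorem}

\subsection{Witnesses for Membership}\label{sec:witness}

Let $\mathcal C=(C_v)$ be a finite family of closed convex subsets of a Euclidean space.
For a set $\sigma$ of indices write $C_\sigma=\bigcap_{v\in\sigma}C_v$, with $C_\emptyset$ the whole space, and put
\[
\N_{\mathcal C}(B)=\{\sigma\mid B\cap C_\sigma\ne\emptyset\}.
\]
For the half-spaces $C_v=\{p\in\RR^V\mid p_v\le0\}$ this is $\N(B)$.

Let $A\subset B$ be compact convex sets.
Let $\delta_A$ be the distance to $A$, with $\delta_\emptyset=1$.
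It is continuous and convex, and it vanishes exactly on $A$.
Put
\[
\kappa_A(p)=(\delta_A(p),\|p\|^2).
\]
For $\sigma\in\N_{\mathcal C}(B)$, the minimizers of $\delta_A$ on $B\cap C_\sigma$ form a non-empty compact convex set, which has a unique point of least norm.
Hence $\kappa_A$ has a unique minimizer $\omega(\sigma)$ on $B\cap C_\sigma$.
We call it the \emph{witness of $\sigma$ for the pair $A\subset B$}.

\begin{lemma}[Witness Lemma]\label{lem:witness}
Let $\sigma\in\N_{\mathcal C}(B)$.
\begin{enumerate}
\item $\sigma\in\N_{\mathcal C}(A)$ if and only if $\omega(\sigma)\in A$.
\item If $\tau\subset\sigma$ then $\kappa_A(\omega(\tau))\le\kappa_A(\omega(\sigma))$, and equality implies $\omega(\tau)=\omega(\sigma)$.
\item If $\omega(\sigma)$ is an interior point of $C_v$ for every $v\in\tau\sd\sigma$, then $\tau\in\N_{\mathcal C}(B)$ and $\omega(\tau)=\omega(\sigma)$.
\end{enumerate}
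\end{lemma}
\begin{proof}
Both conditions in (1) say that the minimum of $\delta_A$ on $B\cap C_\sigma$ is zero.
Part (2) follows from $C_\sigma\subset C_\tau$ and the uniqueness of $\omega(\tau)$.

For (3), let $p=\omega(\sigma)$.
Then $p\in B\cap C_\tau$, so $q=\omega(\tau)$ is defined.
Suppose $q\ne p$, so that $\kappa_A(q)<\kappa_A(p)$.
For $0<\varepsilon<1$ the point $p'=(1-\varepsilon)p+\varepsilon q$ lies in $B$, and in $C_v$ for $v\in\sigma\cap\tau$, by convexity.
If $\varepsilon$ is small it also lies in $C_v$ for $v\in\sigma\setminus\tau$, because $p$ is interior to these sets.
Thus $p'\in B\cap C_\sigma$.
If $\delta_A(q)<\delta_A(p)$, then $\delta_A(p')<\delta_A(p)$ by convexity.
Otherwise $\delta_A(q)=\delta_A(p)$ and $\|q\|<\|p\|$, so $\delta_A(p')\le\delta_A(p)$ and $\|p'\|<\|p\|$.
In both cases $\kappa_A(p')<\kappa_A(p)$, contrary to the definition of $p$.
\end{proof}

\subsection{Certificates for Non-membership}

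The next lemma says that the Alexander dual of $\K(P)$ has the form $\N(\Lambda)$ for a convex set $\Lambda$.
The Witness Lemma can therefore be applied to the simplices that are missing from $\K(P)$.

\begin{lemma}[Duality Lemma]\label{lem:dual}
Let $\mathcal U$ be a family of recession sets of $P\subset\RR^V$, and let $B\subset P$ be a polytope with $\K(B)=\K(P)$.
Put
\[
\Lambda(B)=\{\lambda\in\RR^V\mid\langle\lambda,p\rangle\ge1\text{ for all }p\in B,\ \ \langle\lambda,\one_U\rangle\ge0\text{ for all }U\in\mathcal U\}.
\]
Then $\sigma\notin\K(P)$ if and only if $V\setminus\sigma\in\N(\Lambda(B))$.
\end{lemma}
\begin{proof}
Suppose $\lambda\in\Lambda(B)$ is non-positive on $V\setminus\sigma$.
Any non-negative vector $p$ that vanishes on $\sigma$ has $\langle\lambda,p\rangle\le0$, so it is not in $B$.
Hence $\sigma\notin\K(B)=\K(P)$.

Conversely, suppose $\sigma\notin\K(P)$.
If $B$ is empty then $0\in\Lambda(B)$ and we are done.
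Otherwise, let $G$ be the convex cone generated by the unit vectors $e_v$ with $v\notin\sigma$ and the vectors $-\one_U$ with $U\in\mathcal U$.
It is closed, being finitely generated.
A point $p\in B\cap G$ could be written as $p=q-\sum_Ua_U\one_U$, where $a_U\ge0$ and $q$ is non-negative and vanishes on $\sigma$.
Then $q=p+\sum_Ua_U\one_U$ would lie in $P$, giving $\sigma\in\K(P)$.
So $B\cap G=\emptyset$.

Since $B$ is compact and $G$ is closed, the separation theorem~\cite[Corollary 11.4.2]{Roc} gives $\lambda$ with $\min_{B}\langle\lambda,\cdot\rangle>\sup_G\langle\lambda,\cdot\rangle$.
The supremum is $0$ because $G$ is a cone.
Hence $\lambda_v\le0$ for $v\notin\sigma$, and $\langle\lambda,\one_U\rangle\ge0$ for $U\in\mathcal U$.
A positive multiple of $\lambda$ lies in $\Lambda(B)$.
\end{proof}

\subsection{Construction of the Intervals}

Fix $\mathcal P$ as in Theorem~\ref{thm:chain}, and let $\mathcal U$ be the family of common recession sets of its members.
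We may assume $\RR^V\in\mathcal P$, since adding this set does not change $\mathcal U$.
The pair $(\N(P),\K(P))$ takes finitely many values on $\mathcal P$.
Choose one member for each value, and list the chosen members as $P_1\subset\dots\subset P_k$.
Then $\K(P_k)=2^V$, and it suffices to verify properties (1) and (2) for $P_1,\dots,P_k$.

We first pass to compact sets.
For each simplex of $\N(P_i)$, and again for each simplex of $\K(P_i)$, choose a point of $P_i$ as in the definition of that complex.
Let $B_i$ be the convex hull of all points chosen for $P_1,\dots,P_i$, and let $B_0=\emptyset$.
These polytopes satisfy $B_{i-1}\subset B_i\subset P_i$, $\N(B_i)=\N(P_i)$ and $\K(B_i)=\K(P_i)$.

The sets $\Lambda(B_1)\supset\dots\supset\Lambda(B_k)$ are closed and convex.
Intersect all of them with one closed ball, so large that none of the finite complexes $\N(\Lambda(B_j))$ changes.
This gives compact convex sets $\Lambda_1\supset\dots\supset\Lambda_k$.
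Using the Duality Lemma, we have for $1\le i,j\le k$
\begin{equation}\label{eq:membership}
\sigma\in\N(P_i)\iff\sigma\in\N(B_i),\qquad
\sigma\notin\K(P_j)\iff V\setminus\sigma\in\N(\Lambda_j).
\end{equation}

For $\sigma\subset V$ define
\[
i(\sigma)=\min\{i\mid\sigma\in\N(P_i)\},\qquad j(\sigma)=\min\{j\mid\sigma\in\K(P_j)\}.
\]
Both are non-decreasing in $\sigma$, and $i(\sigma)\le j(\sigma)$.
Write $i=i(\sigma)$ and $j=j(\sigma)$.
If $i=j$, set $T(\sigma)=\emptyset$ and $f(\sigma)=(i,j,0,0,0,0)$.
If $i<j$, then~\eqref{eq:membership} gives
\[
\sigma\in\N(B_i)\setminus\N(B_{i-1}),\qquad V\setminus\sigma\in\N(\Lambda_{j-1})\setminus\N(\Lambda_j).
\]
Let $p(\sigma)$ be the witness of $\sigma$ for $B_{i-1}\subset B_i$, and let $\lambda(\sigma)$ be the witness of $V\setminus\sigma$ for $\Lambda_j\subset\Lambda_{j-1}$.
Both are taken with respect to the coordinate half-spaces $C_v=\{p\mid p_v\le 0\}$.
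Set
\begin{align*}
T(\sigma)&=\{v\in V\mid p(\sigma)_v<0\text{ and }\lambda(\sigma)_v<0\},\\
f(\sigma)&=\bigl(i,\ j,\ \kappa_{B_{i-1}}(p(\sigma)),\ -\kappa_{\Lambda_j}(\lambda(\sigma))\bigr)\in\RR^6.
\end{align*}

\begin{lemma}[Pairing Lemma]\label{lem:pairing}
If $i(\sigma)<j(\sigma)$, then $T(\sigma)\ne\emptyset$.
Moreover, any $U\in\mathcal U$ that meets $T(\sigma)$ also meets $\sigma\setminus T(\sigma)$.
\end{lemma}
\begin{proof}
Write $p=p(\sigma)$ and $\lambda=\lambda(\sigma)$.
Since $p\in B_i\subset B_{j-1}$ and $\lambda\in\Lambda_{j-1}$, we have $\langle\lambda,p\rangle\ge1$.
So $\lambda_vp_v>0$ for some $v$.
The two factors cannot both be positive, because $p_v\le0$ if $v\in\sigma$, and $\lambda_v\le0$ if $v\notin\sigma$.
Hence $v\in T(\sigma)$.

If $U$ meets $T(\sigma)$, then $\lambda$ has a negative coordinate in $U$.
As $\langle\lambda,\one_U\rangle\ge0$, there is $u\in U$ with $\lambda_u>0$.
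This vertex lies in $\sigma$ and not in $T(\sigma)$.
\end{proof}

\subsection{Proof that the Intervals Form a Generalized Gradient}

\begin{lemma}\label{lem:verify}
The maps $T$ and $f$ satisfy \textup{(T1)} and \textup{(T2)} on $\mathcal F=2^V$.
\end{lemma}
\begin{proof}
Write $i=i(\sigma)$ and $j=j(\sigma)$.
For (T1) we may assume $i<j$, since otherwise $\tau=\sigma$.
Both $p(\sigma)$ and $\lambda(\sigma)$ are interior to $C_v$ for every $v$ in
\[
\tau\sd\sigma=(V\setminus\tau)\sd(V\setminus\sigma).
\]
Apply parts (3) and (1) of the Witness Lemma to the pair $B_{i-1}\subset B_i$.
They show that $\tau\in\N(B_i)\setminus\N(B_{i-1})$, with witness $p(\sigma)$.
Applied to $\Lambda_j\subset\Lambda_{j-1}$, they show that $V\setminus\tau\in\N(\Lambda_{j-1})\setminus\N(\Lambda_j)$, with witness $\lambda(\sigma)$.
By~\eqref{eq:membership}, $i(\tau)=i$ and $j(\tau)=j$.
Therefore $p(\tau)=p(\sigma)$ and $\lambda(\tau)=\lambda(\sigma)$, and so $T(\tau)=T(\sigma)$ and $f(\tau)=f(\sigma)$.

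For (T2), let $\tau\subset\sigma$.
Then $i(\tau)\le i$ and $j(\tau)\le j$, and if either inequality is strict then $f(\tau)<f(\sigma)$.
Suppose both are equalities.
If $i=j$, then $f$ and $T$ agree at $\tau$ and $\sigma$.
If $i<j$, apply part (2) of the Witness Lemma to $\tau\subset\sigma$ and to $V\setminus\sigma\subset V\setminus\tau$.
This gives
\[
\kappa_{B_{i-1}}(p(\tau))\le\kappa_{B_{i-1}}(p(\sigma)),\qquad
-\kappa_{\Lambda_j}(\lambda(\tau))\le-\kappa_{\Lambda_j}(\lambda(\sigma)),
\]
since negation reverses the lexicographic order.
So $f(\tau)\le f(\sigma)$.
If equality holds, then both witnesses agree, and hence $T(\tau)=T(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
By Lemma~\ref{lem:verify} and the Toggling Lemma, the intervals $I_\sigma$ form a generalized gradient on $2^V$.
The indices $i$ and $j$ are constant on each interval, which gives (1).
If $\sigma\in\N(P_n)\setminus\K(P_n)$ then $i(\sigma)\le n<j(\sigma)$, so the Pairing Lemma gives (2).
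For (3), let $U\in\mathcal U$.
If $U$ misses $T(\sigma)$, then all simplices of $I_\sigma$ have the same intersection with $U$.
Otherwise $U$ meets $\sigma\setminus T(\sigma)$ by the Pairing Lemma, and so it meets every simplex of $I_\sigma$.
\end{proof}

\section{Convex Structure of the Chromatic Alpha Filtration}\label{sec:model}

Here we express the complexes of Section~\ref{sec:prelim} in terms of $\N$ and $\K$.
Fix a ball system on $X$, a tolerance $c$ and $r\in[0,\infty]$.
Call $(z,u)\in\Omega\times\RR^X$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
u_x\le h_r(z)\quad\text{and}\quad u_x\le u_y+c(x,y)\qquad\text{for all }x,y\in X,
\end{equation}
and define
\[
P_r(c)=\{(\ell_x(z)-u_x)_{x\in X}\mid(z,u)\text{ is admissible}\}\subset\RR^X.
\]
In the Euclidean case with $c=c_\mu$, an admissible pair is a stack in the sense of~\cite{CDES}, except that squared radii may be negative.
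It has one sphere for each colour, with centre $z$ and squared radius $u_x+\|z\|^2\le r^2$.
The coordinate $\ell_x(z)-u_x$ is the power of $x$ with respect to the sphere of its own colour.

\begin{proposition}\label{prop:model}
\leavevmode
\begin{enumerate}
\item $P_r(c)$ is convex, and $P_r(c)\subset P_s(c')$ whenever $r\le s$ and $c\le c'$.
\item $\N(P_r(c))=\Cech_r(X)$.
\item $\K(P_r(c))=\Alp_r(X,c)$. In particular, $P_r(c)$ meets $\RR^X_{\ge0}$.
\item If $c(x,y)=\infty$ for all $x\notin U$ and $y\in U$, then $U$ is a recession set of $P_r(c)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The admissible pairs form a convex set, because $h_r$ is concave or identically $+\infty$.
The set $P_r(c)$ is its image under an affine map.
Increasing $r$ or $c$ relaxes~\eqref{eq:admissible}.

(2) If $(z,u)$ is admissible and $\ell_x(z)\le u_x$ for $x\in\sigma$, then $z\in D_r(x)$ for $x\in\sigma$.
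Conversely, suppose $z\in\Omega$ lies in $D_r(x)$ for all $x\in\sigma$.
Let every coordinate of $u$ equal $\min\{h_r(z),\max_{y\in X}\ell_y(z)\}$.
Then $(z,u)$ is admissible and $\ell_x(z)\le u_x$ for $x\in\sigma$.

(3) Suppose $(z,u)$ is admissible and $u_y\le\ell_y(z)$ for all $y$, with equality on $\sigma$.
For $x\in\sigma$ and $y\in X$,
\[
\ell_x(z)=u_x\le h_r(z),\qquad \ell_x(z)=u_x\le u_y+c(x,y)\le\ell_y(z)+c(x,y).
\]
So $z\in D_r(x)\cap\dom(x,c)$ for all $x\in\sigma$.
Conversely, given $z\in\Omega$ with this property, set
\[
u_x=\min\Bigl\{h_r(z),\ \min_{y'\in X}\bigl(\ell_{y'}(z)+c(x,y')\bigr)\Bigr\}\qquad(x\in X).
\]
Since $c(x,x)=0$, the number $u_x$ is finite and at most $\ell_x(z)$.
Equality holds for $x\in\sigma$ by the choice of $z$.
Finally, $c(x,y)\ge0$ and $c(x,y')\le c(x,y)+c(y,y')$ give $u_x\le u_y+c(x,y)$.
So $(z,u)$ is admissible and $\sigma\in\K(P_r(c))$.
The last assertion is the case $\sigma=\emptyset$.

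(4) Let $a\ge0$.
Replacing $u$ by $u-a\one_U$ can violate~\eqref{eq:admissible} only in an inequality $u_x\le u_y+c(x,y)$ with $x\notin U$ and $y\in U$.
By hypothesis these inequalities are vacuous.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:proofC}

Let $R\subset P\subset Q$ be convex, with $P$ meeting $\RR^V_{\ge0}$.
Apply Theorem~\ref{thm:chain} to any chain $\mathcal P$ of convex sets that contains $R$, $P$ and $Q$.
By property (1), both $M=\N(R)\cap\K(Q)$ and $L=\N(R)\cap\K(P)$ are unions of intervals, and hence so is $M\setminus L$.
Since $\N(R)\subset\N(P)$, we have $M\setminus L\subset\N(P)\setminus\K(P)$.
By property (2), none of these intervals is a singleton.
If $R$ is empty then $M=L$.
Otherwise $\emptyset\in L$, and the Collapsing Lemma gives $M\searrow L$.\qed

\medskip
Note that the gradient of $\mathcal P$ induces this collapse for all such triples in $\mathcal P$ at once.

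\subsection{Proof of Theorem~\ref{thm:A}}

We prove the statement for arbitrary ball systems and tolerances, and then specialize.

\begin{theorem}\label{thm:general}
Fix a ball system on $X$, tolerances $c\le c'$, and $0\le s\le t\le\infty$.
There is a generalized gradient on $2^X$ that induces a collapse
\[
\Cech_r(X)\cap\Alp_t(X,c')\searrow\Cech_r(X)\cap\Alp_s(X,c)
\]
for every $r\in[0,s]$.
If $c(x,y)=\infty$ for all $x\notin U$ and $y\in U$, then in each interval either all simplices meet $U$ or none do.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:model}(1), the sets $P_r(c)$ for $r\le s$, together with $P_t(c')$, form a chain of convex sets.
Take the gradient that Theorem~\ref{thm:chain} provides for this chain, and apply Section~\ref{sec:proofC} to $P_r(c)\subset P_s(c)\subset P_t(c')$.
Parts (2) and (3) of Proposition~\ref{prop:model} identify the resulting collapse with the one stated.
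If $U$ satisfies the hypothesis for $c$, then it also does so for $c'$.
By part (4) it is a recession set of every member of the chain, and Theorem~\ref{thm:chain}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:general} to the ball system of Example~\ref{ex:balls}(1), with $c=c_\mu$ and $c'=c_\nu$.
Every colour class $U$ of $\mu$ satisfies the hypothesis of the last assertion, so $\mu(\sigma)$ is constant on intervals.
\end{proof}

The gradient that gives $\Alp_s(X,\nu)\searrow\Alp_s(X,\mu)$ depends on $s$, and the example in~\cite[Section 5.1]{NCBJ} shows that this is unavoidable.
In our terms, the reason is that $P_r(c_\nu)$ and $P_s(c_\mu)$ need not be comparable when $r<s$.
The rest of~\eqref{eq:diagram} fits into one chain, so no uniformity in $r$ is lost by dropping general position.

\begin{corollary}\label{cor:uniform}
For any ball system on $X$ and colourings $\nu\preceq\mu$, one generalized gradient induces
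\[
\Cech_r(X)\searrow\DelCech_r(X,\nu)\searrow\DelCech_r(X,\mu)\searrow\Alp_r(X,\mu)
\]
for all $r\in[0,\infty]$, and $\mu(\sigma)$ is constant on its intervals.
\end{corollary}
\begin{proof}
Use the chain formed by all the sets $P_r(c_\mu)$, together with $P_\infty(c_\nu)$ and $\RR^X$.
The classes of $\mu$ are recession sets of each member.
Apply Section~\ref{sec:proofC} with $R=P_r(c_\mu)$, taking for $P\subset Q$ each consecutive pair in $P_r(c_\mu)\subset P_\infty(c_\mu)\subset P_\infty(c_\nu)\subset\RR^X$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:general} fails without the triangle inequality for $c$.
In the Euclidean plane take $x_1=(4,0)$, $x_2=(-4,0)$, $x_3=(0,-2)$ and $x_4=(0,7)$.
Let $c$ vanish on the diagonal and on the pairs $(x_i,x_{i+1})$ for $i=1,2,3$, and let it be infinite elsewhere.
The domains of $x_1,x_2,x_3$ are the half-planes $z_1\ge0$, $z_2\ge2z_1+3$ and $z_2\le5/2$.
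They meet pairwise but have no common point.
The complex $\Cech_4(X)$ is the triangle $x_1x_2x_3$ together with the isolated vertex $x_4$.
So $\Cech_4(X)\cap\Alp_\infty(X,c)$ is a circle and a point, and $\Cech_4(X)$ cannot collapse onto it.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:D}}

Recall that $A_v\subset B_v$ are closed and convex, and that the two families have the same union.
Intersecting all the sets with a large closed ball preserves these hypotheses and both nerves, so we may assume that the sets are compact.
Replace the $B_v$ by the $A_v$ one index at a time.
Every intermediate family has the same union, so it suffices to treat the case where $A_v=B_v$ for all $v$ other than one index $o$.
Write $A=A_o$, $B=B_o$ and $V'=V\setminus\{o\}$.
Equality of the unions gives
\begin{equation}\label{eq:covered}
B\setminus A\subset\bigcup_{v\in V'}A_v.
\end{equation}

For $v\in V'$ let $C_v$ be the closed $\varepsilon$-neighbourhood of $A_v$, and let $\mathcal C=(C_v)_{v\in V'}$.
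By compactness we can choose $\varepsilon>0$ so small that, for every $\sigma\subset V'$, the set $C_\sigma$ meets $A$ (resp.\ $B$) if and only if $\bigcap_{v\in\sigma}A_v$ does.
The difference of the two nerves is then
\[
\mathcal F=\{\sigma\cup\{o\}\mid\sigma\in\N_{\mathcal C}(B)\setminus\N_{\mathcal C}(A)\}.
\]
For such $\sigma$, let $\omega(\sigma)$ be its witness for the pair $A\subset B$, and put
\[
T(\sigma\cup\{o\})=\{v\in V'\mid\omega(\sigma)\text{ is interior to }C_v\},\qquad f(\sigma\cup\{o\})=\kappa_A(\omega(\sigma)).
\]
Parts (3) and (1) of the Witness Lemma give (T1), and part (2) gives (T2).
By part (1), $\omega(\sigma)\in B\setminus A$.
By~\eqref{eq:covered} this point lies in some $A_v$ with $v\in V'$, and hence in the interior of $C_v$.
So $T$ is never empty, and the Toggling Lemma yields a generalized gradient on $\mathcal F$ without critical simplices.
The Collapsing Lemma completes the proof.\qed

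\medskip
The sets $D_r(x)\cap\dom(x,\mu)$ cover $\bigcup_xD_r(x)$ for every colouring $\mu$, and they grow under refinement.
Theorem~\ref{thm:D} therefore gives a second proof that $\Alp_r(X,\nu)\searrow\Alp_r(X,\mu)$.

\section{Consequences for Practical Computations}\label{sec:practice}

\subsection{Subfiltrations Defined by Colours}

Let $\Gamma$ be a complex on the set of colours of $\mu$, with $\emptyset\in\Gamma$.
For a complex $M$ on $X$ write $M^\Gamma=\{\sigma\in M\mid\mu(\sigma)\in\Gamma\}$.
The inclusions $M^\Gamma\subset M$ are used in~\cite{CDES} to measure how colours mingle; the $k$-chromatic subcomplex is the case in which $\Gamma$ consists of all sets of at most $k$ colours.
For points in general position, the $\Gamma$-subcomplexes of $\Cech_r(X)$, $\DelCech_r(X,\mu)$ and $\Alp_r(X,\mu)$ are shown to be homotopy equivalent in~\cite[Section 6.1]{NCBJ}.
We obtain collapses.

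\begin{corollary}\label{cor:gamma}
Every collapse $M\searrow L$ in Theorem~\ref{thm:A} and Corollary~\ref{cor:uniform} restricts to a collapse $M^\Gamma\searrow L^\Gamma$.
In particular, for any finite $X$, one generalized gradient induces
\[
\Cech_r(X)^\Gamma\searrow\DelCech_r(X,\mu)^\Gamma\searrow\Alp_r(X,\mu)^\Gamma
\]
for all $r$ and all $\Gamma$.
\end{corollary}
\begin{proof}
Since $\mu(\sigma)$ is constant on intervals, $M^\Gamma\setminus L^\Gamma$ is the union of some of the intervals that make up $M\setminus L$.
Apply the Collapsing Lemma.
\end{proof}

\subsection{Breaking Ties in Degenerate Data}

For degenerate data the nerve $\Alp_\infty(X,\mu)$ can have large dimension, and a standard remedy is to break ties with small weights.
If the simplices keep their \emph{unperturbed} \v{C}ech radii, this introduces no error.

Let $X\subset\RR^d$ be unweighted with $|X|\geq2$, and let $\mu$ have $m$ colours.
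Let $0=\rho_0<\dots<\rho_n$ be the distinct radii of the smallest enclosing balls of non-empty subsets of $X$, and put $\eta=\min_i(\rho_{i+1}^2-\rho_i^2)$.
Write $X^w$ for $X$ equipped with weights $w$.

\begin{corollary}
Let $w\in[0,\eta)^X$ and $\Delta=\Alp_\infty(X^w,\mu)$.
One generalized gradient induces $\Cech_r(X)^\Gamma\searrow(\Cech_r(X)\cap\Delta)^\Gamma$ for all $r$ and all $\Gamma$.
For $w$ outside a finite union of hyperplanes, $\dim\Delta\le d+m-1$.
\end{corollary}
\begin{proof}
Each $\Cech_r(X)$ equals some $\Cech_{\rho_i}(X)$.
With $\rho=(\rho_i^2+\max_xw_x)^{1/2}$, the choice of $\eta$ gives
\[
\Cech_{\rho_i}(X)\subset\Cech_{\rho_i}(X^w)\subset\Cech_\rho(X)=\Cech_{\rho_i}(X).
\]
So $\Cech_r(X)=\Cech_{\rho_i}(X^w)$, and the first claim is Corollary~\ref{cor:gamma} for $X^w$.

For the second claim, fix $\sigma\subset X$ and choose in it one base vertex of each colour in $\mu(\sigma)$.
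For each of the other $q=|\sigma|-|\mu(\sigma)|$ vertices $x$, let $b(x)$ be the base vertex of the same colour.
If $\sigma\in\Delta$, then the $q$ equations
\[
2\langle x-b(x),z\rangle=\|x\|^2-\|b(x)\|^2-w_x+w_{b(x)}
\]
have a common solution $z\in\RR^d$.
As $z$ varies, the left sides fill a subspace of $\RR^q$ of dimension at most $d$.
The right sides define a surjective affine map from the space of weights to $\RR^q$.
If $q>d$, solvability therefore confines $w$ to a hyperplane.
Outside these finitely many hyperplanes, every $\sigma\in\Delta$ has $|\sigma|\le d+m$.
\end{proof}

\section{Future Directions}

Our results concern the existence of collapses.
The polytopes in Section~\ref{sec:gradient} may have exponentially many vertices, and we have not studied how quickly a collapsing sequence can be computed.
Working directly with the sets $P_r(c)$, which have short descriptions, may lead to an efficient algorithm.

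For points in general position, Corollary~\ref{cor:B} and~\cite{BE} show that every chromatic alpha complex collapses onto the Wrap complex.
We have not extended this last step to degenerate point sets, where the radius function no longer supplies the gradient that defines that complex.

\end{document}
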